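\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Maincorollary}[Maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{orga}{Organization of the paper}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Zi}{\mathcal Z_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Densities and the Structure of Zero-Threshold Discrepancy Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pro-nilfactors, multiple correlation sequences, nil-Bohr topology}
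\subjclass[2020]{Primary 37A45; Secondary 37A30, 05D10}

\begin{abstract}
Let $\alpha$ be a polynomial multiple correlation sequence of non-negative functions in an ergodic system, and let $\beta$ be obtained from it by projecting the functions to the pro-nilfactor $\Zi$. Ouyang, Qiu and Ye showed that $D_0=\{n:\beta(n)>0=\alpha(n)\}$ is never piecewise syndetic, and gave an example in which it has positive upper density. We show that $D_0$ can have positive density exactly when the system differs from $\Zi$ and has an infinite Kronecker factor. In each such system, and for each polynomial pattern, a single set produces any prescribed lower and upper densities less than $1$. We then determine, for each pattern and up to sets of density zero, which sets of integers occur as $D_0$. For the pattern $0,n,\ldots,kn$ they are the discrete sets of the $k$-step nil-Bohr topology.
\end{abstract}

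\maketitle

\section{Introduction}

We begin with what is known about correlation sequences and their zero sets, and then state the results.

\subsection{Background}

\subsubsection{Characteristic factors and correlation sequences}

Since Furstenberg's proof of Szemer\'edi's theorem~\cite{F77}, multiple recurrence has been studied by passing to factors that control the relevant averages. In an ergodic system $(X,\mathcal X,\mu,T)$ these are the pro-nilfactors $\mathcal Z_k$ of Host--Kra~\cite{HK05} and Ziegler~\cite{Z07}; polynomial iterates are treated in~\cite{HK05B,Le05C}. Put $\Zi:=\bigvee_k\mathcal Z_k$.

A \emph{pattern} is a tuple $P=(p_1,\ldots,p_d)$ of $d\ge2$ distinct integer polynomials vanishing at $0$. For non-negative $f_1,\ldots,f_d\in L^\infty(\mu)$, set
\[
\alpha(n):=\int_X\prod_{i=1}^dT^{p_i(n)}f_i\,d\mu,
\qquad
\beta(n):=\int_X\prod_{i=1}^dT^{p_i(n)}\E(f_i\mid\Zi)\,d\mu .
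\]
These two sequences differ by a sequence that tends to zero in uniform density. Up to an error of the same kind, both are equal to a nilsequence. This is due to Bergelson--Host--Kra~\cite{BHK05} for progressions and to Leibman~\cite{Le10} in general.

\subsubsection{Positivity on the pro-nilfactor}

If $\alpha(n)>0$, then $\beta(n)>0$. The converse fails on the \emph{zero-threshold discrepancy set}
\[
D_0:=\{n\in\Z:\beta(n)>0\}\setminus\{n\in\Z:\alpha(n)>0\}.
\]
We call any set arising in this way a \emph{discrepancy set for $P$}. Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson~\cite[Question 5.9]{GKLMRR} asked whether $D_0$ always has zero upper Banach density.

Ouyang, Qiu and Ye~\cite[Theorem A]{OQY} showed that it need not. Their example has positive upper density. It uses the pattern $(0,n)$, two different sets, and the product of a Bernoulli shift with a rotation chosen by a category argument. They also proved that $D_0$ is never piecewise syndetic~\cite[Theorem B]{OQY}. For the topological counterpart of this last result, see~\cite[Theorem A]{GKLMRR} and its refinement by Kousek~\cite{Kou26}.

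These results leave open how dense $D_0$ can be, in which systems it can be dense, and which sets occur as $D_0$.

\subsection{Main results}

Our first theorem answers the question of~\cite{GKLMRR} for each individual system and pattern, and finds all possible densities.

\begin{Maintheorem}\label{thm:A}
Let $(X,\mathcal X,\mu,T)$ be an ergodic system and let $P$ be a pattern.
\begin{enumerate}
\item If $\mathcal X=\Zi$, or if the Kronecker factor $\mathcal Z_1$ is finite, then $d^*(D_0)=0$ for all non-negative $f_1,\ldots,f_d\in L^\infty(\mu)$.
\item In every other case, given $0\le a\le b<1$, there is $A\in\mathcal X$ such that for $f_1=\cdots=f_d=\mathbf 1_A$ one has $\beta(n)>0$ for all $n\in\Z$, and
\[
\underline d(D_0)=a,\qquad \overline d(D_0)=b .
\]
\end{enumerate}
\end{Maintheorem}

The range is optimal, because a set of upper density $1$ is piecewise syndetic.

To describe the sets $D_0$ themselves, we attach a topology to $P$. For a minimal nilsystem $(Z,R)$ and open sets $U_1,\ldots,U_d\subseteq Z$, put
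\[
N_P(U_1,\ldots,U_d):=\{n\in\Z:R^{-p_1(n)}U_1\cap\cdots\cap R^{-p_d(n)}U_d\ne\emptyset\}.
\]
Let $\tau_P$ be the topology on $\Z$ generated by all these sets. It is a polynomial, nilsystem version of Ruzsa's difference set topology (see~\cite{Gri}).

Write $n\sim n'$ if $p_i(n)-p_i(n')$ does not depend on $i$. Neither $\alpha$, $\beta$ nor $\tau_P$ distinguishes equivalent times. The class $[n]$ is finite, and it equals $\{n\}$ if some $p_i-p_j$ is linear. A set $E\subseteq\Z$ is \emph{$P$-discrete} if each $t\in E$ lies in a $\tau_P$-open set $V$ with $V\cap E=[t]$.

\begin{Maintheorem}\label{thm:B}
Let $P$ be a pattern.
\begin{enumerate}
\item Let $D_0$ be a discrepancy set for $P$. Each $t$ with $\beta(t)>0$ has a $\tau_P$-neighborhood $V$ with $d^*(D_0\cap V)=0$. Moreover, $D_0$ becomes $P$-discrete after the removal of a set of density zero.
\item Every $P$-discrete set is equal to a discrepancy set for $P$.
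\end{enumerate}
Thus, up to sets of density zero, the discrepancy sets for $P$ are exactly the $P$-discrete sets.
\end{Maintheorem}

For progressions the answer can be put in familiar terms. The \emph{$k$-step nil-Bohr topology} is generated by the sets $\{n:R^nz\in U\}$, where $z$ is a point and $U$ an open subset of a $k$-step nilsystem. For $k=1$ it is the Bohr topology.

\begin{Maincorollary}\label{cor:C}
Let $k\ge1$ and $P=(0,n,\ldots,kn)$. Every set that is discrete in the $k$-step nil-Bohr topology is a discrepancy set for $P$. Every discrepancy set for $P$ is the union of such a set and a set of density zero.
\end{Maincorollary}

The proof of Theorem~\ref{thm:B}(1) recovers~\cite[Theorem B]{OQY}. It also excludes sets which that theorem allows, such as the squarefree integers. We do not describe the discrepancy sets exactly: the set of density zero in Theorem~\ref{thm:B}(1) cannot be omitted. We also show that the system in Theorem~\ref{thm:B}(2) cannot be prescribed as it is in Theorem~\ref{thm:A}.

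Two ideas in our constructions come from~\cite{OQY}. One is to use open sets whose difference set is dense but small. The other is to destroy individual returns in the fibers over $\Zi$.

\begin{orga}
Section~2 fixes notation and states the results that we quote. Theorem~\ref{thm:A} is proved in Section~3, and Theorem~\ref{thm:B} and Corollary~\ref{cor:C} in Section~4. Section~5 justifies the comments following Corollary~\ref{cor:C}.
\end{orga}

\section{Preliminaries}

We write $[r]:=\{1,\ldots,r\}$ for index sets. The notation $[n]$ for a $\sim$-class is used only when $n$ is a time. Lebesgue measure on $\T$ and on $\T^2$ is denoted by $m$.

\subsection{Subsets of integers}

The lower and upper densities $\underline d$, $\overline d$ are taken along the intervals $[-N,N]$; when they agree we speak of the \emph{density}. The upper Banach density is $d^*$. A bounded sequence $e$ is \emph{Banach-null} if $d^*(\{|e|>\eps\})=0$ for all $\eps>0$. Equivalently, the mean of $|e|$ over an interval $J$ tends to $0$ as $|J|\to\infty$. A syndetic set stays syndetic when a set of zero upper Banach density is removed~\cite[Lemma 2.1]{OQY}.

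Let $(y(n))_{n\in\Z}$ be a sequence in a compact metric space, and let $C$ be a compact subset. We say that $E\subseteq\Z$ \emph{approaches} $C$ if $\dist(y(n),C)\to0$ as $|n|\to\infty$ in $E$.

\begin{lemma}\label{lem:approach}
Suppose that $(y(n))$ is equidistributed along $[-N,N]$ with respect to a measure $\nu$. Then every set approaching $C$ has upper density at most $\nu(C)$, and some set approaching $C$ has density $\nu(C)$.
\end{lemma}

\begin{proof}
Let $E_j:=\{n:\dist(y(n),C)<1/j\}$. By equidistribution, $\underline d(E_j)\ge\nu(C)$ and $\overline d(E_j)\to\nu(C)$. This gives the first claim. Choose $N_1<N_2<\cdots$ such that $|E_j\cap[-N,N]|\ge(\nu(C)-1/j)(2N+1)$ for $N\ge N_j$. The set $E:=\bigcup_j(E_j\cap(-N_{j+1},N_{j+1}))$ approaches $C$ and has lower density at least $\nu(C)$.
\end{proof}

\subsection{Measure-preserving systems}

Systems are invertible and act on standard probability spaces. For $A\in\mathcal X$, let $\widehat A:=\{\E(\mathbf 1_A\mid\Zi)>0\}$. Modulo null sets, this is the smallest $\Zi$-measurable set containing $A$. The operation $A\mapsto\widehat A$ commutes with $T$ and with countable unions. If $A_i=\{f_i>0\}$, then
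\[
\alpha(n)>0\iff\mu\Bigl(\bigcap_iT^{-p_i(n)}A_i\Bigr)>0,
\qquad
\beta(n)>0\iff\mu\Bigl(\bigcap_iT^{-p_i(n)}\widehat{A_i}\Bigr)>0 .
\]

\begin{lemma}\label{lem:split}
Let the system be ergodic with $\mathcal X\ne\Zi$. Every $H\in\Zi$ of positive measure contains a set $G\in\Zi$ of positive measure that has a partition $G=G'\sqcup G''$ with $\widehat{G'}=\widehat{G''}=G$.
\end{lemma}

\begin{proof}
Take $B\in\mathcal X\setminus\Zi$. Then $\widehat B\cap\widehat{X\setminus B}$ has positive measure. By ergodicity we may replace $B$ by some $T^lB$ so that $G:=H\cap\widehat B\cap\widehat{X\setminus B}$ has positive measure. Put $G':=G\cap B$ and $G'':=G\setminus B$.
\end{proof}

\subsection{Nilsystems and nilsequences}

A $k$-step \emph{nilsystem} $(Z,R)$ is a translation on a quotient $Z=G/\Gamma$ of a $k$-step nilpotent Lie group by a discrete cocompact subgroup. We use the following standard facts; see~\cite{HK18}.

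Orbit closures in nilsystems are minimal nilsystems. Minimal nilsystems are uniquely ergodic, and their Haar measure has full support. Each $\mathcal Z_k$ is an inverse limit of ergodic nilsystems, every nilfactor lies in $\Zi$, and $\Zi$ has zero entropy. An ergodic nilsystem of positive dimension has an irrational eigenvalue.

A \emph{nilsequence} is a uniform limit of sequences $F(R^nz)$, where $F$ is a continuous function on a nilsystem. It is \emph{$k$-step} if all these nilsystems are. If $\psi$ is a nilsequence, so is $n\mapsto\psi(t+jn)$. By minimality of orbit closures, for nilsequences $\psi_1,\ldots,\psi_r$ and $\eps>0$ the set
\begin{equation}\label{eq:rec}
\{n:|\psi_j(n)-\psi_j(0)|<\eps\text{ for all }j\in[r]\}\quad\text{is syndetic.}
\end{equation}
In particular, if $\psi$ is a nilsequence and $|\psi|\le\eps+|e|$ with $e$ Banach-null, then $|\psi|\le\eps$.

\subsection{Results from the literature}

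\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item The sequence $\alpha-\beta$ is Banach-null \cite[proof of Theorem 5.8]{GKLMRR}. There is a real nilsequence $\psi$ such that $\beta-\psi$ is Banach-null \cite[Theorem 3.1]{Le10}. For $P=(0,n,\ldots,kn)$ it is $k$-step; see \cite[Theorem 1.9]{BHK05}, and \cite{FN15} for the statement with distinct functions.
\item \cite[Theorem B]{Le05B} Let $g:\Z^r\to G$ be a polynomial map and $x\in G/\Gamma$. There are a closed connected subgroup $H\le G$ and a finite-index subgroup $\Lambda\le\Z^r$ such that, along each coset of $\Lambda$, the points $g(u)x$ lie in a closed $H$-orbit and are equidistributed in it along every F{\o}lner sequence. For $r=1$ and continuous $F$, the sequence $F(g(n)x)$ is a nilsequence \cite{Le05A}.
\item \cite{BL96} Given integers $c_{i,l}$ $(i\in[d]$, $l\in[s])$ and $\delta>0$, there is $M$ with the following property. Every subset of $[M]^s$ with at least $\delta M^s$ elements contains a point $v$ together with all the points $v+(c_{i,1}j,\ldots,c_{i,s}j^s)$, $i\in[d]$, for some $j\in[M]$.
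\item \cite[Theorem 4.1]{HKM16} If $U$ is a non-empty open subset of a minimal nilsystem, then $\{n:U\cap R^{-n}U\ne\emptyset\}$ is a Bohr neighborhood of $0$.
\item \cite[Theorem A(1)]{HSY16} Every $k$-step nil-Bohr neighborhood of $0$ contains the set $\{n:U\cap R^{-n}U\cap\cdots\cap R^{-kn}U\ne\emptyset\}$ for some non-empty open subset $U$ of a minimal nilsystem.
\end{enumerate}
\end{theorem}

The sequence $\psi$ in (1) is unique by \eqref{eq:rec}. We call it the \emph{nil-component}.

\subsection{The topology \texorpdfstring{$\tau_P$}{attached to a pattern}}

The sets $N_P(U_1,\ldots,U_d)$ form a base of $\tau_P$. Indeed, suppose that $t$ lies in two of them, as witnessed by points $z$ and $z'$. The sets $U_i\times U_i'$, restricted to the orbit closure of $(z,z')$, give a third one that contains $t$ and lies in both.

Open sets are unions of $\sim$-classes. If $\theta$ belongs to a compact abelian group, then the maps $n\mapsto(p_i(n)-p_j(n))\theta$ are $\tau_P$-continuous. To see this, compose with a character and take the $U_i$ to be short arcs. Taking $\theta\in\T$ irrational shows that each class is $\tau_P$-closed.

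Finally, we shall use that a discrete subset of a metric space without isolated points has nowhere dense closure. This applies to infinite compact metrizable groups.

\section{Proof of Theorem~\ref{thm:A}}

We build $A$ from countably many small pieces, one for each time. The pieces are placed in the Kronecker factor so that two different pieces never interact at the times that we want to be discrepancies.

\subsection{Translates whose differences avoid a nowhere dense set}

The next lemma plays the role of~\cite[Lemma 3.1]{OQY}. Here the group and the set to be avoided are given in advance.

\begin{lemma}\label{lem:pairs}
Let $K$ be a compact metrizable abelian group and let $C\subseteq K$ be closed and nowhere dense. Let $F_1,F_2,\ldots\subseteq K$ be non-empty sets with at most $d$ elements each. There are non-empty open sets $V_k\subseteq K$ such that
\[
\bigl((V_j+F_j)-(V_k+F_k)\bigr)\cap C=\emptyset\qquad(j\ne k).
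\]
\end{lemma}

\begin{proof}
We may assume $C=-C$. Call an open set $I$ \emph{universal} if $\bigcap_{i=1}^d(I-u_i)\ne\emptyset$ for every $u\in K^d$.

A dense open subset $I'$ of a universal set $I$ is universal, since each $I'-u_i$ is open and dense in $I-u_i$. Also, every universal set $I$ contains the closure of a universal set. To see this, write $I$ as an increasing union of open sets $I^{(r)}$ with closures in $I$. The open sets $\{u:\bigcap_i(I^{(r)}-u_i)\ne\emptyset\}$ increase to the compact space $K^d$, so one of them is all of $K^d$.

Start with $I_0:=K$. Given a universal set $I_{k-1}$, choose $x_k$ with $x_k+F_k\subseteq I_{k-1}$. The set $x_k+F_k+C$ is closed and nowhere dense. Hence there is a universal set $I_k$ with
\[
\overline{I_k}\subseteq I_{k-1}\setminus(x_k+F_k+C).
\]
Choose an open neighborhood $V_k$ of $x_k$ so small that $V_k+F_k\subseteq I_{k-1}$ and $V_k+F_k+C$ misses $\overline{I_k}$. For $j>k$ we have $V_j+F_j\subseteq I_k$, and the conclusion follows.
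\end{proof}

\subsection{A discrete set of times with prescribed densities}

Let $K$ be an infinite compact metrizable abelian group in which $\Z\theta$ is dense. Then $\theta$ has infinite order. Put
\[
\Delta(n):=\{p_i(n)-p_j(n):i\ne j\}.
\]

\begin{lemma}\label{lem:times}
For $0\le a\le b<1$ there are sets $Q\subseteq\Z\setminus\{0\}$ and $E\subseteq\Z$ such that:
\begin{enumerate}
\item no point of $\Z\theta$ is an accumulation point of $Q\theta$;
\item if $n\in E$, then $\Delta(n)\subseteq Q$, and $E$ contains every $n'$ with $\Delta(n')=\Delta(n)$;
\item $\underline d(E)=a$ and $\overline d(E)=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weyl's theorem, the sequence $y(n):=((p_i(n)-p_j(n))\theta)_{i\ne j}$ is equidistributed with respect to some measure $\nu$ on $K^{d(d-1)}$.

We claim that the marginals of $\nu$ have no atoms. Suppose that the marginal corresponding to $q=p_i-p_j$ gives mass $\eta>0$ to a point $z$, and let $s=\deg q\ge1$. For each neighborhood $V$ of $z$, the set $\{n:q(n)\theta\in V\}$ has lower density at least $\eta$. So it has $s+1$ elements in some interval whose length is bounded in terms of $s$ and $\eta$. Letting $V$ shrink, we find fixed integers $u_0<\cdots<u_s$ and a sequence $(n_r)$ with $q(n_r+u_l)\theta\to z$ for every $l$. Clearing denominators in the divided difference of order $s$ gives integers $w_l$ and $M\ne0$ with
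\[
\sum_lw_l=0,\qquad \sum_lw_l\,q(n+u_l)=M\quad\text{for all }n.
\]
Hence $M\theta=\sum_lw_lz=0$, a contradiction.

It follows that there is a compact set $C_0\subseteq K\setminus\Z\theta$ for which $C:=C_0^{d(d-1)}$ has measure $\gamma:=\nu(C)>b$. By Lemma~\ref{lem:approach}, some set $E_1$ of density $\gamma$ approaches $C$. Define
\[
Q:=\bigcup_{n\in E_1}\Delta(n)\setminus\{0\},\qquad E_2:=\{n:\Delta(n)\subseteq Q\}.
\]
Then $\dist(r\theta,C_0)\to0$ as $|r|\to\infty$ in $Q$, which proves (1). All elements of $\Delta(n)$ tend to infinity in absolute value with $|n|$. Hence $E_2$ approaches $C$ and contains all but finitely many elements of $E_1$. So $E_2$ has density $\gamma$.

Let $\kappa(n):=\max\Delta(n)$. Then $\kappa(n)=c|n|^s+O(|n|^{s-1})$ for some $c>0$, where now $s=\max_{i,j}\deg(p_i-p_j)$. So the level sets of $\kappa$ have bounded size, and the sets $\{\kappa\le r\}$ differ from symmetric intervals in boundedly many points.

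Examine the level sets of $\kappa|_{E_2}$ in increasing order. Put one into $E$ exactly when the proportion of selected points among those examined so far is below a target value. Each step changes this proportion by $o(1)$, so it converges to the target if the target is kept fixed. Let the target alternate between $a/\gamma$ and $b/\gamma$, making the $j$th change once the proportion is within $1/j$ of the current target. The proportion then has lower limit $a/\gamma$ and upper limit $b/\gamma$. This gives (3), and (2) holds by construction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

(1) If $\mathcal X=\Zi$, then $\alpha=\beta$. If $\mathcal Z_1$ is finite, there is no irrational eigenvalue. Every nilfactor is then a finite rotation, so $\Zi=\mathcal Z_1$ and $\beta$ is periodic. Hence $D_0\subseteq\{|\alpha-\beta|\ge c\}$ for some $c>0$, and Theorem~\ref{thm:known}(1) applies.

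\medskip
(2) Let $\pi:X\to K$ be the Kronecker factor, with $\pi(Tx)=\pi(x)+\theta$. Take $Q$ and $E$ from Lemma~\ref{lem:times}. The set $Q\theta$ is discrete, so its closure $C$ is nowhere dense.

\medskip\noindent\emph{Step 1: Construction of $A$.}
Enumerate $\Z$ as $n_1,n_2,\ldots$, and put $M_k:=\{p_1(n_k),\ldots,p_d(n_k)\}$. Apply Lemma~\ref{lem:pairs} with $F_k:=M_k\theta$. By Lemma~\ref{lem:times}(1), we may shrink the resulting sets $V_k$ so that
\begin{equation}\label{eq:isolated}
r\in Q,\quad l,l'\in M_k,\quad r\theta\in(l-l')\theta+V_k-V_k
\quad\Longrightarrow\quad r=l-l'.
\end{equation}
Choose $G_k=G_k'\sqcup G_k''\subseteq\pi^{-1}(V_k)$ as in Lemma~\ref{lem:split}. For $l\in M_k$ define
\[
G_{k,l}:=\begin{cases}
G_k&\text{if }n_k\notin E,\\
G_k'&\text{if }n_k\in E\text{ and }l=p_1(n_k),\\
G_k''&\text{if }n_k\in E\text{ and }l\ne p_1(n_k),
\end{cases}
\qquad\quad
A:=\bigcup_k\bigcup_{l\in M_k}T^lG_{k,l}.
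\]

\noindent\emph{Step 2: Positivity.}
Since $\widehat{G_{k,l}}=G_k$, we have $G_k\subseteq\bigcap_iT^{-p_i(n_k)}\widehat A$. Thus $\beta(n_k)>0$ for all $k$. If $n_k\notin E$, the same inclusion holds with $A$ in place of $\widehat A$, so $\alpha(n_k)>0$.

\medskip\noindent\emph{Step 3: Vanishing on $E$.}
Let $n\in E$, and suppose that $T^{p_i(n)}x\in T^{l_i}G_{k_i,l_i}$ for all $i$, with $l_i\in M_{k_i}$. For $i\ne j$, applying $\pi$ gives
\[
(p_i(n)-p_j(n))\theta\in(V_{k_i}+l_i\theta)-(V_{k_j}+l_j\theta).
\]
The left side belongs to $Q\theta\subseteq C$, so all the $k_i$ have a common value $k$. By \eqref{eq:isolated},
\[
l_i-l_j=p_i(n)-p_j(n)\ne0 .
\]
Therefore $l_1,\ldots,l_d$ are distinct, they exhaust $M_k$, and $\Delta(n_k)=\Delta(n)$. In particular $n_k\in E$. The point $T^{p_i(n)-l_i}x$ does not depend on $i$, and it lies in
$\bigcap_{l\in M_k}G_{k,l}=G_k'\cap G_k''=\emptyset$.
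This contradiction shows that $\alpha(n)=0$.

Hence $D_0=E$, which has the required densities.\qed

\section{Proof of Theorem~\ref{thm:B}}

For part (1) we show that the nil-component is $\tau_P$-continuous and is positive wherever $\beta$ is. For part (2) we glue countably many nilsystems, using an auxiliary rotation to keep them from interacting.

\subsection{Continuity of the nil-component}

The following is a case of the Mautner phenomenon; see Moore~\cite{Moo80}. We include the short proof.

\begin{lemma}\label{lem:mautner}
Let $\rho$ be a strongly continuous unitary representation of a connected nilpotent Lie group $H$. Let $\phi$ be an automorphism of $H$ with unipotent differential, and let $U$ be a unitary operator with $U\rho(h)U^{-1}=\rho(\phi(h))$. If $Uv=v$, then $U\rho(h)v=\rho(h)v$ for all $h\in H$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$. If $d\phi$ is the identity, so is $\phi$, and the claim is clear. Otherwise the Lie algebra $\mathfrak h$ contains $\xi$ and $\eta\ne0$ with $d\phi(\xi)=\xi+\eta$ and $d\phi(\eta)=\eta$. For real $u$,
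\[
\phi^n(\exp(u\xi/n))=\exp(u\xi/n+u\eta)\longrightarrow\exp(u\eta).
\]
Since $\|\rho(\phi^n(h))v-v\|=\|\rho(h)v-v\|$, the group $\exp(\mathbb R\eta)$ fixes $v$.

If $\eta$ is not central, repeat this argument with conjugation by $\exp\eta$ in place of $\phi$ and $\rho(\exp\eta)$ in place of $U$. It gives a non-zero $\eta'\in[\eta,\mathfrak h]$ such that $\exp(\mathbb R\eta')$ fixes $v$. By nilpotency, finitely many repetitions lead to a central element.

So the identity component $N$ of the group of central elements fixing $v$ has positive dimension. It is closed and $\phi$-invariant. The space of $N$-fixed vectors contains $v$ and is invariant under $\rho(H)$ and $U^{\pm1}$. Apply the inductive hypothesis to the representation of $H/N$ on this space.
\end{proof}

Let $(Z,R)$ be a minimal nilsystem with Haar measure $m_Z$. Put
\[
w(z,n):=(R^{p_1(n)}z,\ldots,R^{p_d(n)}z),\qquad W:=\overline{\{w(z,n):z\in Z,\ n\in\Z\}}.
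\]
The next lemma is a form of Leibman's decomposition~\cite{Le10}. What matters here is that the main term is a continuous function of the configuration $w(z,n)$.

\begin{lemma}\label{lem:Psi}
For each $F\in C(W)$ there is $\Psi\in C(W)$ such that $\Psi(w(z,n))$ does not depend on $z$, and
\[
n\mapsto\int_ZF(w(z',n))\,dm_Z(z')-\Psi(w(z,n))
\]
is Banach-null.
\end{lemma}

\begin{proof}
Let $Z=G/\Gamma$, let $R$ be translation by $g_0$, and let $S$ be translation by $g:=(g_0,\ldots,g_0)$ on $Z^d$. Fix $z_0\in Z$. The polynomial orbit $(l,n)\mapsto w(R^lz_0,n)$ is dense in $W$. By Theorem~\ref{thm:known}(2), $W$ is a finite union of closed orbits of a closed connected group $H\le G^d$. Moreover, the polynomial orbit is equidistributed along every F{\o}lner sequence with respect to an $H$-invariant measure $\lambda$ with support $W$. Both $W$ and $\lambda$ are $S$-invariant.

By unique ergodicity of $R$, we obtain
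\begin{equation}\label{eq:lambda}
\lim_{|J|\to\infty}\frac1{|J|}\sum_{n\in J}\int_Zu(w(z,n))\,dm_Z(z)=\int_Wu\,d\lambda
\qquad(u\in C(W)),
\end{equation}
where $J$ runs over intervals. Indeed, one averages over boxes $[1,L]\times J$ with $L$ sufficiently large in terms of $J$.

The $H$-orbits in $W$ are its connected components, and $S$ permutes them. So $H$ and $gHg^{-1}$ have the same orbits in $W$. Stabilizers in $G^d$ are discrete, hence $gHg^{-1}=H$. Conjugation by $g$ has unipotent differential. By Lemma~\ref{lem:mautner}, the space of $S$-invariant functions in $L^2(\lambda)$ is $H$-invariant. The orthogonal projection $\Pi$ onto this space therefore commutes with $H$.

For $\chi\in C_c(H)$, the convolution $\chi*\Pi F=\Pi(\chi*F)$ is continuous, because $H$ is transitive on each component of $W$. Let $\chi$ run through an approximate identity. Then $\chi*F\to F$ uniformly, and $\Pi$ is a contraction of $L^\infty(\lambda)$. So $\Pi F$ is a limit of continuous functions in $L^\infty(\lambda)$. As $\lambda$ has full support, $\Pi F$ has a continuous version $\Psi$, and $\Psi\circ S=\Psi$ everywhere. By minimality of $R$, the value $\Psi(w(z,n))$ does not depend on $z$.

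Put $u_L:=\frac1L\sum_{l=1}^L(F-\Psi)\circ S^l$. For every $L$, the sequence in the statement equals $\int u_L(w(z,n))\,dm_Z(z)$. By \eqref{eq:lambda}, the mean of its absolute value over long intervals is at most $\|u_L\|_{L^1(\lambda)}+o(1)$. This norm tends to $0$ by the mean ergodic theorem.
\end{proof}

\begin{proposition}\label{prop:cont}
The nil-component $\psi$ is $\tau_P$-continuous.
\end{proposition}

\begin{proof}
Let $\eps>0$. Approximate each $\E(f_i\mid\Zi)$ in $L^1$ by a continuous function on a common nilfactor $Z$, without increasing the supremum norm. We can do this so that the resulting correlation sequence $\beta'$ satisfies $\|\beta-\beta'\|_\infty\le\eps$.

By Lemma~\ref{lem:Psi}, $\beta'$ differs by a Banach-null sequence from $\psi'(n):=\Psi(w(z,n))$. This is a nilsequence by Theorem~\ref{thm:known}(2), so $\|\psi-\psi'\|_\infty\le\eps$. It thus suffices to prove that $\psi'$ is continuous.

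Given $t$, let $U_i$ be a small ball around $R^{p_i(t)}z$. Then $t\in N_P(U_1,\ldots,U_d)$. For every $n$ in this set there is $z'$ with $w(z',n)\in\prod_iU_i$. Hence $\psi'(n)=\Psi(w(z',n))$ is as close to $\psi'(t)$ as we wish.
\end{proof}

\subsection{Positivity of the nil-component}

\begin{proposition}\label{prop:pos}
If $\beta(t)>0$, then $\psi(t)>0$.
\end{proposition}

\begin{proof}
There are $\eta>0$ and a set $B$ of positive measure on which all the functions $T^{p_i(t)}\E(f_i\mid\Zi)$ exceed $\eta$. Write $q_i(n):=p_i(t+n)-p_i(t)=\sum_{l=1}^sc_{i,l}n^l$. Then
\[
\beta(t+n)\ge\eta^d\,\mu\Bigl(\bigcap_iT^{-q_i(n)}B\Bigr).
\]

We use an averaging argument of Varnavides type. Take $M$ from Theorem~\ref{thm:known}(3) with $\delta=\mu(B)/2$, and fix $n\in\Z$. The set
\[
\{v\in[M]^s:T^{v_1n+\cdots+v_sn^s}x\in B\}
\]
has mean size $2\delta M^s$. So it has at least $\delta M^s$ elements for $x$ in a set of measure at least $\delta$. For each such $x$, Theorem~\ref{thm:known}(3) supplies a pair $(v,j)$. There are at most $M^{s+1}$ pairs, so some $j\in[M]$ satisfies $\mu(\bigcap_iT^{-q_i(jn)}B)\ge\delta M^{-s-1}$. Therefore
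\[
\max_{j\in[M]}\beta(t+jn)\ge c:=\eta^d\delta M^{-s-1}\qquad\text{for every }n\in\Z.
\]

Let $\eps>0$. By \eqref{eq:rec}, syndetically many $n$ satisfy $|\psi(t+jn)-\psi(t)|<\eps$ for all $j\in[M]$. Outside a set of zero upper Banach density, we also have $|\beta(t+jn)-\psi(t+jn)|<\eps$ for all $j\in[M]$. Choosing $n$ with both properties gives $\psi(t)>c-2\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}(1)}

The sets $O_j:=\{\psi>1/j\}$ are open by Proposition~\ref{prop:cont}, and they cover $\{\beta>0\}$ by Proposition~\ref{prop:pos}. The set $D_j:=D_0\cap O_j$ lies in $\{|\alpha-\psi|>1/j\}$, so $d^*(D_j)=0$. This is the first assertion.

Choose $N_j$ such that $|D_j\cap[-N,N]|\le2^{-j}N$ for $N\ge N_j$. Let $B_j$ be the union of the classes that meet $[-N_j,N_j]$; it is finite. Then $D_j\setminus B_j$ has density zero and has at most $2^{-j}N$ elements in $[-N,N]$ for every $N$. Hence $\mathcal N:=\bigcup_j(D_j\setminus B_j)$ has density zero.

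The set $E:=D_0\setminus\mathcal N$ is a union of classes, and $E\cap O_j\subseteq B_j$. If $t\in E\cap O_j$, then $O_j\setminus(B_j\setminus[t])$ is open, since classes are closed. It meets $E$ exactly in $[t]$. Thus $E$ is $P$-discrete.\qed

\subsection{Separated families in a rotation}

For $d\ge3$ the set $E$ may be dense in the Bohr topology, and Lemma~\ref{lem:pairs} is then of no use. We use instead the algebraic dependence between three polynomials, which is visible modulo primes.

\begin{lemma}\label{lem:field}
Let $d\ge3$ and $t\in\Z$. For every sufficiently large prime $\ell$ there are sets $I_i\subseteq\F_\ell\setminus\{p_i(t)\}$, $i\in[d]$, such that:
\begin{enumerate}
\item for each $n\in\F_\ell$ there is $x\in\F_\ell$ with $x+p_i(n)\in I_i$ for all $i$;
\item if $x+p_i(n)\in I_i\cup\{p_i(t)\}$ for all $i$, and $x+p_i(n)=p_i(t)$ for some $i$, then $x+p_i(n)=p_i(t)$ for all $i$.
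\end{enumerate}
\end{lemma}

\begin{proof}
Let $s:=\max_i\deg p_i$, and take $\ell$ so large that all $p_i-p_j$, $i\ne j$, are non-constant modulo $\ell$. Call the elements of $[d]\times\F_\ell$ \emph{vertices}, and the sets
\[
L(x,n):=\{(i,x+p_i(n)):i\in[d]\}
\]
\emph{lines}. Two distinct vertices lie on at most $s$ common lines.

Put $L_0:=L(0,t)$. Let $B$ be the union of all lines that share at least two vertices with $L_0$. Then $L_0\subseteq B$ and $|B|\le d^3s$. Join two vertices outside $L_0$ by an edge if they lie on a common line that meets $L_0$. In this graph all degrees are at most $D:=d^2s$.

Suppose that $I$ is an independent set disjoint from $B$, and let $I_i:=\{u:(i,u)\in I\}$. Then (2) holds. Indeed, let $L\subseteq I\cup L_0$ be a line meeting $L_0$. If $|L\cap L_0|\ge2$, then $L\subseteq B$, so $L=L_0$. If $|L\cap L_0|=1$, then $L$ has $d-1\ge2$ mutually adjacent vertices in $I$, which is impossible. It remains to choose $I$ so that (1) holds.

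Fix $n$. The $\ell$ lines $L(x,n)$ are disjoint, so at most $d^3s$ of them meet $B$. Suppose that $L(x,n)$ contains an edge. Then its $i$th and $j$th vertices, for some $i\ne j$, lie on a line $L(x',n')$ through the $h$th vertex of $L_0$, for some $h$. This means that
\[
(p_i-p_j)(n')=(p_i-p_j)(n),\quad x'=p_h(t)-p_h(n'),\quad x=x'+p_i(n')-p_i(n).
\]
These equations leave at most $d^3s$ values of $x$. So at least $\ell-2d^3s$ of the lines $L(x,n)$ are independent and miss $B$.

The closed neighborhood of a line has at most $d(D+1)$ vertices. Each vertex lies in the closed neighborhoods of at most $D+1$ of the lines $L(x,n)$. Hence we can greedily select at least $(\ell-2d^3s)/(d(D+1)^2)$ independent lines $L(x,n)$ that miss $B$ and have disjoint closed neighborhoods.

Mark the vertices independently with probability $1/2$. Let $I$ consist of the marked vertices outside $B$ that have no marked neighbor. Each selected line lies in $I$ with probability at least $2^{-d(D+1)}$, and these events are independent. So (1) fails for a given $n$ with probability at most $e^{-c\ell}$, where $c=c(d,s)>0$. For large $\ell$ we have $\ell e^{-c\ell}<1$, and a suitable $I$ exists.
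\end{proof}

We use the notation $N_P$ also for open subsets of compact group rotations. Closures of subsets of $\Z$ are taken in $\tau_P$.

\begin{proposition}\label{prop:sep}
Let $E$ be $P$-discrete and let $n_1,n_2,\ldots\in\Z$. There are a minimal rotation $(K,\theta)$ on a compact metrizable group and open sets $S_i^k\subseteq K$ such that $n_k\in N_P(S_1^k,\ldots,S_d^k)$ for all $k$, and
\[
N_P(S_1^{k_1},\ldots,S_d^{k_d})\cap\overline E=\emptyset
\qquad\text{unless }k_1=\cdots=k_d .
\]
\end{proposition}

\begin{proof}
\emph{Case $d\ge3$.} Choose distinct large primes $\ell_k$, and let $I_i^k\subseteq\F_{\ell_k}$ be given by Lemma~\ref{lem:field} for $t=n_k$. Put $K:=\prod_k\F_{\ell_k}$, $\theta:=(1,1,\ldots)$, and
\[
S_i^k:=\{z\in K:z_j\in I_i^j\text{ for all }j<k,\ z_k=p_i(n_k)\}.
\]
Property (1) of the lemma, used in the coordinates $j<k$, gives $n_k\in N_P(S_1^k,\ldots,S_d^k)$.

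Suppose that $z+p_i(n)\theta\in S_i^{k_i}$ for all $i$, and let $k:=\min_ik_i$. Property (2), used in the $k$th coordinate, gives $z_k+p_i(n)=p_i(n_k)\notin I_i^k$ for all $i$. Hence all $k_i$ equal $k$.

\emph{Case $d=2$.} Let $q:=p_2-p_1$ and $t\in E$. Choose a basic open set with $N_P(U_1,U_2)\cap E=[t]$, and put $U:=U_1\cap R^{-q(t)}U_2\ne\emptyset$. If $n\in E$ and $U\cap R^{-(q(n)-q(t))}U\ne\emptyset$, then $n\in N_P(U_1,U_2)$, so $q(n)=q(t)$. By Theorem~\ref{thm:known}(4), $q(t)$ is isolated in $q(E)$ for the Bohr topology.

Collect the countably many frequencies needed for all $t\in E$, together with one irrational frequency, into a point $\theta\in\T^{\mathbb N}$. The group $K:=\overline{\Z\theta}$ is infinite and $q(E)\theta$ is discrete in it. So the closure $C$ of $q(E)\theta$ is nowhere dense. By continuity, $q(\overline E)\theta\subseteq C$.

Apply Lemma~\ref{lem:pairs} with $F_k:=\{p_1(n_k)\theta,p_2(n_k)\theta\}$, and set $S_i^k:=V_k+p_i(n_k)\theta$. Then $n_k\in N_P(S_1^k,S_2^k)$. If $n\in N_P(S_1^j,S_2^k)$ with $j\ne k$, then $q(n)\theta\in S_2^k-S_1^j$. Thus $q(n)\theta\notin C$, and $n\notin\overline E$.
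\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}(2)}

Let $E$ be $P$-discrete, and list the elements of $E\cup(\Z\setminus\overline E)$ as $n_1,n_2,\ldots$.

\medskip\noindent\emph{Step 1: The system.}
If $V$ is open and $V\cap E=[t]$, then $V\cap\overline E=[t]$, because $[t]$ is closed. So for each $k$ there are a minimal nilsystem $Y_k$ and open sets $U_i^k\subseteq Y_k$ with $n_k\in N_P(U_1^k,\ldots,U_d^k)$ and
\begin{equation}\label{eq:local}
N_P(U_1^k,\ldots,U_d^k)\cap\overline E=
\begin{cases}[n_k]&\text{if }n_k\in E,\\ \emptyset&\text{if }n_k\notin E.\end{cases}
\end{equation}
Take $K$ and $S_i^k$ from Proposition~\ref{prop:sep}. Let $(X,\mathcal X,\mu,T)$ be an ergodic joining of $K$, all the $Y_k$, and a non-trivial Bernoulli shift. Almost every ergodic component of their product is such a joining. It has positive entropy, so $\mathcal X\ne\Zi$. We regard $S_i^k$ and $U_i^k$ as $\Zi$-measurable subsets of $X$.

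\medskip\noindent\emph{Step 2: The sets.}
Non-empty open subsets of $K$ and of $Y_k$ have positive measure. By ergodicity there is therefore $l_k\in\Z$ for which
\[
H_k:=\bigcap_iT^{-p_i(n_k)}\bigl(S_i^k\cap T^{-l_k}U_i^k\bigr)
\]
has positive measure. Choose $G_k=G_k'\sqcup G_k''\subseteq H_k$ by Lemma~\ref{lem:split}. If $n_k\notin E$, put $G_{k,i}:=G_k$ for all $i$. If $n_k\in E$, put $G_{k,1}:=G_k'$ and $G_{k,i}:=G_k''$ for $i\ge2$. Let $f_i$ be the indicator function of
\[
A_i:=\bigcup_kT^{p_i(n_k)}G_{k,i},\qquad\text{so that}\qquad\widehat{A_i}=\bigcup_kT^{p_i(n_k)}G_k .
\]

\noindent\emph{Step 3: The discrepancy set.}
As in Section~3, $\beta(n_k)>0$ for all $k$, and $\alpha(n_k)>0$ when $n_k\notin E$. Hence $D_0\subseteq\overline E$ and $\beta>0$ on $E$.

Let $n\in\overline E$. The set $\bigcap_iT^{-p_i(n)}\widehat{A_i}$ is the union of the sets
\[
\bigcap_iT^{p_i(n_{k_i})-p_i(n)}G_{k_i},\qquad k_1,\ldots,k_d\ge1 .
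\]
We have $T^{p_i(n_k)}G_k\subseteq S_i^k\cap T^{-l_k}U_i^k$. By Proposition~\ref{prop:sep} and \eqref{eq:local}, such a set is null unless all $k_i$ have a common value $k$ with $n_k\in E$ and $n\sim n_k$. In particular $\beta(n)=0$ for $n\in\overline E\setminus E$.

In each remaining case, $p_i(n_k)-p_i(n)$ does not depend on $i$. The corresponding part of $\bigcap_iT^{-p_i(n)}A_i$ is then a translate of $G_k'\cap G_k''=\emptyset$. Hence $\alpha(n)=0$ on $\overline E$, and $D_0=E$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For $P=(0,n,\ldots,kn)$ the classes are singletons, and
\[
t+N_P(U,\ldots,U)=N_P(U,R^tU,\ldots,R^{kt}U).
\]
By Theorem~\ref{thm:known}(5), $\tau_P$ is at least as fine as the $k$-step nil-Bohr topology. So the first claim follows from Theorem~\ref{thm:B}(2).

By Theorem~\ref{thm:known}(1), $\psi$ is continuous for the $k$-step nil-Bohr topology, in which points are closed. The proof of Theorem~\ref{thm:B}(1) therefore applies to that topology and gives the second claim.
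\end{proof}

\section{Sharpness of Theorem~\ref{thm:B}}

\subsection{Comparison with piecewise syndeticity}

We first deduce~\cite[Theorem B]{OQY} from Proposition~\ref{prop:pos}, using the maximality argument of~\cite[Lemma 2.1]{GKLMRR}. Given $L$, choose $t$ for which $J:=\{j\in[L]:\psi(t+j)>0\}$ is as large as possible. By \eqref{eq:rec}, syndetically many $n$ satisfy $\psi(n+j)>\psi(t+j)/2$ for all $j\in J$. For these $n$ and $j\in[L]\setminus J$, maximality gives $\psi(n+j)\le0$, hence $\beta(n+j)=0$. After discarding a set of zero upper Banach density, we also have $\alpha(n+j)>0$ for all $j\in J$. So $n+[L]$ misses $D_0$ for syndetically many $n$, and $D_0$ is not piecewise syndetic.

The squarefree integers are not piecewise syndetic, by the Chinese remainder theorem. They are nevertheless excluded.

\begin{proposition}
No discrepancy set differs from the set $\mathcal S$ of squarefree integers by a set of density zero.
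\end{proposition}

\begin{proof}
Suppose that $D_0$ does, and pick $t\in D_0\cap\mathcal S$. Then $\psi(t)>0$. So there are a minimal nilsystem $(Z,R)$, a point $z$ and a continuous function $\varphi\ge0$ such that $\varphi(R^tz)>0$, and $\varphi(R^nz)=0$ unless $\psi(n)>\psi(t)/2$. It follows that $\mathbf 1_{\mathcal S}(n)\varphi(R^nz)$ has mean zero.

Let $r$ be the number of components of $Z$. On each component $R^r$ is totally ergodic, so $n\mapsto\varphi(R^{t+rn}z)$ has the same positive mean along every arithmetic progression. The sequence $n\mapsto\mathbf 1_{\mathcal S}(t+rn)$ can be approximated in mean by periodic sequences. Its mean is positive because $t$ is squarefree. The product of the two sequences therefore has positive mean, a contradiction.
\end{proof}

\subsection{The exceptional set is needed}

\begin{proposition}
For $P=(0,n)$ there is a discrepancy set that is not $P$-discrete.
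\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known}(4), $\tau_P$ is the Bohr topology. K\v r\'i\v z~\cite{Kr87} constructed a set $S\subseteq\mathbb N$ of topological recurrence that is not a set of measurable recurrence. Thus $S$ meets every Bohr neighborhood of $0$ in an infinite set. On the other hand, some ergodic system $X_0$ has a set $B$ of positive measure with $B\cap T^{-n}B$ null for all $n\in S$.

Let $X$ be the product of $X_0$ with the $(\frac12,\frac12)$ Bernoulli shift. Let $f_1$ and $f_2$ be the indicator functions of $B\times\{\omega_0=0\}$ and $B\times\{\omega_0=1\}$. Then $\alpha=0$ on $S\cup\{0\}$. The extension $X\to X_0$ is relatively weakly mixing, so $\Zi$ is a factor of $X_0$. Hence $f_1$ and $f_2$ have the same projection $F\ne0$ to $\Zi$.

An ergodic nilsystem has Lebesgue spectrum on the orthocomplement of its Kronecker factor~\cite{ARS}. By approximation, $\beta(n)=h(n)+o(1)$ as $|n|\to\infty$, where $h$ is almost periodic and $h(0)=\|\E(F\mid\mathcal Z_1)\|_2^2>0$. So $D_0$ contains $0$ and all large elements of $S$ in some Bohr neighborhood of $0$. The point $0$ is thus not isolated in $D_0$.
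\end{proof}

\subsection{The system cannot be prescribed}

In Theorem~\ref{thm:B}(2) it is not enough that the system differ from $\Zi$ and have a factor in which $E$ is already discrete.

\begin{proposition}
Let $P=(0,n,n^2)$, let $\theta\in\T$ be irrational, and put $y(n):=(n\theta,(n^2-n)\theta)$. Let $X$ be the product of the rotation by $\theta$ with a Bernoulli shift. There is a set $E$ such that $y(E)$ is discrete in $\T^2$, so that $E$ is $P$-discrete, but no discrepancy set for $P$ in $X$ differs from $E$ by a set of density zero.
\end{proposition}

\begin{proof}
Choose compact sets $C_0,C_1,\ldots\subseteq\T\setminus\Z\theta$ with $m(C_0)>1/2$ and $m(C_l)>1-1/l$ for $l\ge1$. Let $J_1,J_2,\ldots$ be the complementary arcs of $C_0$. The set
\[
C:=(\T\times C_0)\cup\bigcup_{l\ge1}(C_l\times J_l)
\]
is compact and contains no $y(n)$. The sequence $y$ is equidistributed in $\T^2$. By Lemma~\ref{lem:approach}, some set $E$ of density $m(C)>1/2$ approaches $C$. Then $y(E)$ is discrete.

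Suppose that $D_0\triangle E$ has density zero. By~\cite[Lemma 2.5]{OQY}, $\Zi$ is the circle factor. So $\beta(n)=h(y(n))$ for a continuous function
\[
h(u,v)=\int_\T F_1(x)F_2(x+u)F_3(x+u+v)\,dx,
\]
where the $F_i$ are non-negative and non-zero. For $\eps>0$, the set $\{n\in E:\beta(n)\le\eps\}$ has density $m(C)$ and approaches $C\cap\{h\le\eps\}$. By Lemma~\ref{lem:approach}, $h=0$ almost everywhere on $C$.

For fixed $v$, the function $h(\cdot,v)$ is the convolution of $x\mapsto F_1(-x)$ with a non-negative function. Hence it either vanishes identically or is positive on a set of measure at least $m(\{F_1>0\})$. Once $1/l<m(\{F_1>0\})$, it must vanish identically for almost every $v\in J_l$, and so for every $v\in J_l$ by continuity. Therefore, for some $L$,
\[
D_0\subseteq\{n:(n^2-n)\theta\in J_1\cup\cdots\cup J_L\}.
\]
The right side has density less than $1/2$, a contradiction.
\end{proof}

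\end{document}
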